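\documentclass{amsart}

\usepackage{amssymb,graphicx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Pow}{\mathcal P}
\newcommand{\N}{\mathbb N}
\renewcommand{\phi}{\varphi}
\newcommand{\Fm}{\mathtt{Fm}}
\newcommand{\PT}{\mathrm{PT}^+}
\newcommand{\PVA}{\mathrm{PVA}}
\newcommand{\NB}{\mathrm{NB}}
\newcommand{\ilor}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\iland}{\mathbin{\rotatebox[origin=c]{-90}{$\leqslant$}}}
\newcommand{\ibot}{\mathord{\bot\mkern-10mu\bot}}
\newcommand{\ilnot}{\mathord{\ooalign{\raisebox{.2ex}{$\lnot$}\cr\raisebox{-.2ex}{$\lnot$}\cr}}}
\newcommand{\slnot}{\mathord{\sim}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dwn}{\mathord{\downarrow}}
\newcommand{\res}{\mathord{\upharpoonright}}

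\begin{document}

\title{Axiomatising Propositional Team Logic by Finite Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Propositional team logics are not closed under substitution. Engstr\"om and
Lorimer-Olsson showed that the strong propositional team logic $\PT$ can
nevertheless be axiomatised inside a substitutional logic, their Logic of Team
Properties, which is interpreted in powersets of Boolean algebras. Their proof
combines the Stone representation theorem with three inductions on formulas.
We give a self-contained proof with one induction and no representation
theorem. Under their axioms, any finite set of variables partitions the
Boolean algebra into finitely many cells, and an element matters only through
the cells it meets. The proof covers arbitrary Boolean algebras and arbitrary
sets of premises, and it allows Boolean negation to be added to the language.
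\end{abstract}

\maketitle

\section{Introduction}

In team semantics, which goes back to Hodges \cite{Hodges} and underlies
V\"a\"an\"anen's Dependence Logic \cite{Vaananen}, a formula is evaluated at a
set of assignments, called a team. In the propositional case a team is a set
of valuations. Yang and V\"a\"an\"anen \cite{YV} studied a hierarchy of such
logics, in which the \emph{strong propositional team logic} $\PT$ has the
greatest expressive power.

The \emph{Logic of Team Properties}, LTP, of Engstr\"om and Lorimer-Olsson
\cite{ELO} is more general in two respects. The elements of any Boolean
algebra $B$ may serve as teams, and a variable may denote any subset of $B$.
Their main correspondence result \cite[Theorem 6.7]{ELO} says that a set $\PVA$
of axioms, one for each variable, recovers $\PT$: for all sets
$\Delta\cup\{\phi\}$ of $\PT$-formulas,
\[
  \Delta\vDash_{\PT}\phi \quad\text{iff}\quad \PVA,\Delta\vDash\phi,
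\]
where $\vDash$ is entailment in LTP. The purpose of this paper is to give a
simpler proof of that theorem.

\subsection{From Boolean algebras to teams}

The task is to turn an element $b$ of an abstract Boolean algebra $B$ into a
team of valuations satisfying the same formulas. In \cite{ELO} the algebra is
first embedded in a powerset algebra $\Pow S$ by Stone's theorem, and the
points of $S$ are then mapped to valuations. Most of the work is caused by the
embedding. The split disjunction of $\PT$ quantifies over decompositions
$b=c+d$, and $\Pow S$ may contain decompositions that $B$ lacks. These have to
be approximated from within $B$.

We leave $B$ as it is. The axioms attach an element of $B$ to each variable,
and the first $n$ of these elements divide the unit of $B$ into cells indexed
by the binary strings of length $n$. We call the set of strings whose cells
meet $b$ the \emph{$n$-trace} of $b$. Elements with the same $n$-trace satisfy
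the same formulas in the first $n$ variables, even if they lie in different
algebras, because a decomposition of one can be copied to the other cell by
cell. As $n$ varies the traces of $b$ form a binary tree, and the set of its
branches is a team with the same traces as $b$.

\subsection{Related constructions}

The structures in which LTP is interpreted are the hyperboolean algebras of
Goranko and Vakarelov \cite{GV}. The axioms and the theorem are those of
\cite{ELO}, which builds on \cite{LO}. Two preliminary facts,
Proposition~\ref{prop:defined} and Lemma~\ref{lem:principal}, also come from
\cite{ELO}; we include condensed proofs of both.

For teams of valuations, the fact that satisfaction depends only on the trace
is the familiar locality property \cite{YV}. In modal team semantics it
becomes invariance under team bisimulation, proved by Hella, Luosto, Sano and
Virtema \cite{HLSV} and, with Boolean negation, by Kontinen, M\"uller, Schnoor
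and Vollmer \cite{KMSV}. The idea of copying a decomposition from one team to
an equivalent one is found in \cite{HLSV}. Our Lemma~\ref{lem:locality} is the
propositional case of that argument, carried out without reference to the
members of a team.

Knudstorp \cite[Appendix A]{Knudstorp} relates team semantics to powerset
frames with principal valuations by means of a p-morphism. This corresponds to
the step from $\Pow S$ to valuations above. Aloni, Baltag, van Benthem,
Bezhanishvili and Knudstorp \cite{ABBBK} translate team logics over a finite
set of variables into a modal logic of distributive semilattices with a
modality for finite suprema. They too pass from an abstract structure to
teams, by a construction akin to Birkhoff's representation of finite
distributive lattices. Here the target logic is LTP, complements are available
to form the cells, and the premises may involve infinitely many variables.

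\subsection{Structure of this paper}

Section~\ref{sec:logics} defines the two logics. In Section~\ref{sec:main} we
state and prove the theorem, and in Section~\ref{sec:conclusion} we compare
the proof with the original one.

\section{The two logics}\label{sec:logics}

We follow the notation of \cite{ELO}. The operations of a Boolean algebra $B$,
which may be trivial, are written $0$, $1$, $-$, $+$ and $\cdot$, and $[0,a]$
is the principal ideal $\{b\in B\mid b\leq a\}$. Empty sums are $0$ and empty
products are $1$.

\subsection{The Logic of Team Properties}

\begin{defin}
The algebra $\Fm$ of formulas is freely generated from the variables
$P_0,P_1,\dots$ by the \emph{external} connectives $\bot,\lnot,\lor,\land$ and
the \emph{internal} connectives $\ibot,\ilnot,\ilor,\iland$. In $\Pow B$ the
external connectives denote the empty set, complement, union and intersection,
and the internal ones are given by
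\begin{align*}
  \ibot&=\{0\}, & A\ilor C&=\{a+c\mid a\in A,\ c\in C\},\\
  \ilnot A&=\{-a\mid a\in A\}, & A\iland C&=\{a\cdot c\mid a\in A,\ c\in C\}.
\end{align*}
For a homomorphism $H:\Fm\to\Pow B$ we write $\Delta\vDash_H\phi$ if
$\bigcap_{\delta\in\Delta}H(\delta)\subseteq H(\phi)$. We write
$\Delta\vDash\phi$ if this holds for every $B$ and every $H$.
\end{defin}

The following abbreviations are used both for formulas and for subsets of $B$:
\begin{align*}
  \top&=\lnot\bot, & \dwn\phi&=\phi\iland\top, &
     \Box\phi&=\lnot\up\dwn\lnot\phi,\\
  \NB&=\lnot\ibot, & \up\phi&=\phi\ilor\top, &
     \slnot\phi&=\lnot\up(\dwn\phi\land\NB).
\end{align*}
Thus $\dwn A$ and $\up A$ are the downward and upward closures of $A$.

\begin{prop}\label{prop:defined}
Let $A\subseteq B$.
\begin{enumerate}
\item $\Box A=B$ if $A=B$, and $\Box A=\emptyset$ otherwise.
\item $\slnot A=\{b\in B\mid b\cdot a=0\text{ for all }a\in A\}$.
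\end{enumerate}
\end{prop}

\begin{proof}
(1) If $A=B$, then $\up\dwn\lnot A$ is empty. Otherwise $0\in\dwn\lnot A$, and
so $\up\dwn\lnot A=B$.

(2) We have $b\in\up(\dwn A\land\NB)$ iff some non-zero element lies below
both $b$ and a member of $A$, that is, iff $b\cdot a\neq0$ for some $a\in A$.
\end{proof}

\subsection{Valuational team semantics}

\begin{defin}
The set $\Fm_{\PT}\subseteq\Fm$ is generated from $P_i$, $\slnot P_i$, $\ibot$
and $\NB$ by $\land$, $\lor$ and $\ilor$. A \emph{team} is a set
$X\subseteq2^\N$. It satisfies $P_i$ if $s(i)=1$ for all $s\in X$, and
$\slnot P_i$ if $s(i)=0$ for all $s\in X$. It satisfies $\ibot$ if it is empty,
and $\NB$ if it is not. It satisfies $\psi\ilor\chi$ if it is the union of a
team satisfying $\psi$ and a team satisfying $\chi$, while $\land$ and $\lor$
are read as ``and'' and ``or''. We write $\Delta\vDash_{\PT}\phi$ if every
team satisfying all of $\Delta$ satisfies $\phi$.
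\end{defin}

The teams form the Boolean algebra $\Pow2^\N$. Let $H_V:\Fm\to\Pow\Pow2^\N$ be
the homomorphism with $H_V(P_i)=\Pow\{s\mid s(i)=1\}$.
Proposition~\ref{prop:defined}(2) gives
$H_V(\slnot P_i)=\Pow\{s\mid s(i)=0\}$, and the other clauses of the two
definitions coincide. Hence a team $X$ satisfies $\phi\in\Fm_{\PT}$ iff
$X\in H_V(\phi)$.

\section{Axiomatising $\PT$}\label{sec:main}

The \emph{principal variable axioms} are the members of
\[
  \PVA=\{\Box(P_i\ilor\slnot P_i)\mid i\in\N\}.
\]

\begin{thm}[Engstr\"om and Lorimer-Olsson]\label{thm:main}
Let $\Delta\cup\{\phi\}\subseteq\Fm_{\PT}$. Then
\[
  \Delta\vDash_{\PT}\phi\quad\text{iff}\quad\PVA,\Delta\vDash\phi.
\]
\end{thm}

We first determine what the axioms say, and then prove the two facts about
traces from which the theorem follows.

\subsection{Principal variables}

\begin{lemma}\label{lem:principal}
A set $A\subseteq B$ satisfies $A\ilor\slnot A=B$ iff $A=[0,a]$ for some
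$a\in B$. In that case $\slnot A=[0,-a]$.
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:defined}(2) throughout. If $A=[0,a]$, then
$\slnot A=[0,-a]$, and every $b=b\cdot a+b\cdot(-a)$ lies in $A\ilor\slnot A$.

Conversely, suppose that $A\ilor\slnot A=B$, and write $1=a+d$ with $a\in A$
and $d\in\slnot A$. If $x\in A$, then $x\cdot d=0$, so $x\leq a$. If
$b\leq a$, write $b=x+y$ with $x\in A$ and $y\in\slnot A$. Then
$y=y\cdot a=0$, so $b=x\in A$.
\end{proof}

A homomorphism $H:\Fm\to\Pow B$ has \emph{principal variables} if each
$H(P_i)$ is of the form $[0,a_i]$. One example is $H_V$. By
Proposition~\ref{prop:defined}(1) and Lemma~\ref{lem:principal},
\begin{equation}\label{eq:pva}
  \bigcap_{\pi\in\PVA}H(\pi)=
  \begin{cases}
    B&\text{if $H$ has principal variables,}\\
    \emptyset&\text{otherwise.}
  \end{cases}
\end{equation}

\subsection{Cells and traces}

\begin{defin}
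Suppose that $H(P_i)=[0,a_i]$ for all $i$. The \emph{cell} of a string
$u=(u(0),\dots,u(n-1))\in2^n$ and the \emph{$n$-trace} of an element $b\in B$
are
\[
  e_u=\prod_{u(i)=1}a_i\cdot\prod_{u(i)=0}(-a_i)
  \qquad\text{and}\qquad
  T_n(b)=\{u\in2^n\mid b\cdot e_u\neq0\}.
\]
\end{defin}

For fixed $n$ the cells are pairwise disjoint and their sum is $1$, although
some of them may be $0$. By distributivity,
\begin{equation}\label{eq:cells}
  b=\sum_{u\in T_n(b)}b\cdot e_u
  \qquad\text{and}\qquad
  T_n(c+d)=T_n(c)\cup T_n(d).
\end{equation}
For $H_V$ the cell of $u$ is the set of valuations extending $u$, so the
$n$-trace of a team $X$ is its restriction $X\res n=\{s\res n\mid s\in X\}$.

Let $L$ be the set of formulas generated from $P_i$, $\slnot P_i$ and $\ibot$
by $\lnot$, $\land$, $\lor$ and $\ilor$. Since $\NB=\lnot\ibot$, it includes
$\Fm_{\PT}$.

\begin{lemma}\label{lem:locality}
Let $H:\Fm\to\Pow B$ and $H':\Fm\to\Pow B'$ have principal variables, with
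traces $T_n$ and $T'_n$, and let $\phi\in L$ have its variables among
$P_0,\dots,P_{n-1}$. Whenever $T_n(b)=T'_n(b')$,
\[
  b\in H(\phi)\quad\text{iff}\quad b'\in H'(\phi).
\]
\end{lemma}

\begin{proof}
We use induction on the generation of $\phi$ in $L$, for all $b$ and $b'$ at
once.
\begin{itemize}
\item Let $\phi$ be $\ibot$, $P_i$ or $\slnot P_i$. Then $H(\phi)$ is $\{0\}$,
$[0,a_i]$ or, by Lemma~\ref{lem:principal}, $[0,-a_i]$. Each summand
$b\cdot e_u$ in \eqref{eq:cells} is non-zero, so it lies below exactly one of
$a_i$ and $-a_i$, according as $u(i)$ is $1$ or $0$. Hence
\begin{align*}
  b\in H(\ibot)&\quad\text{iff}\quad T_n(b)=\emptyset,\\
  b\in H(P_i)&\quad\text{iff}\quad u(i)=1\text{ for all }u\in T_n(b),\\
  b\in H(\slnot P_i)&\quad\text{iff}\quad u(i)=0\text{ for all }u\in T_n(b).
\end{align*}
The same holds for $b'$ and $H'$, and the traces are equal.

\item The cases of $\lnot$, $\land$ and $\lor$ are immediate from the
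induction hypothesis.

\item Let $\phi=\psi\ilor\chi$, and suppose that $b=c+d$ with $c\in H(\psi)$
and $d\in H(\chi)$. Writing $e'_u$ for the cells of $H'$, put
\[
  c'=\sum_{u\in T_n(c)}b'\cdot e'_u
  \qquad\text{and}\qquad
  d'=\sum_{u\in T_n(d)}b'\cdot e'_u.
\]
By \eqref{eq:cells} we have $T_n(c)\cup T_n(d)=T_n(b)=T'_n(b')$. So
$c'+d'=b'$, and every summand above is non-zero. As the cells are disjoint, it
follows that $T'_n(c')=T_n(c)$ and $T'_n(d')=T_n(d)$. The induction hypothesis
gives $c'\in H'(\psi)$ and $d'\in H'(\chi)$, and thus $b'\in H'(\phi)$. The
converse is symmetric.\qedhere
\end{itemize}
\end{proof}

Since $\Delta$ may involve infinitely many variables, we need one team that
has the right $n$-trace for every $n$. It is supplied by the standard
observation that in a tree without dead ends every node lies on an infinite
branch.

\begin{lemma}\label{lem:team}
Let $H:\Fm\to\Pow B$ have principal variables and let $b\in B$. Then there is
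a team $X$ such that $X\res n=T_n(b)$ for all $n$.
\end{lemma}

\begin{proof}
Let $X=\{s\in2^\N\mid b\cdot e_{s\res m}\neq0\text{ for all }m\}$. By
definition $X\res n\subseteq T_n(b)$. For the other inclusion, let
$u\in T_n(b)$. Every string $v$ satisfies $e_v=e_{v0}+e_{v1}$, so if
$b\cdot e_v\neq0$, then $b\cdot e_{vj}\neq0$ for some digit $j$. Start from
$u$ and repeatedly append the least such digit. This defines an $s\in2^\N$
extending $u$ with $b\cdot e_{s\res m}\neq0$ for all $m\geq n$. The same holds
for $m<n$, since then $e_{s\res m}\geq e_u$. Thus $s\in X$ and $u\in X\res n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\PVA,\Delta\vDash\phi$. Applying \eqref{eq:pva} to $H_V$ gives
$\Delta\vDash_{H_V}\phi$, that is, $\Delta\vDash_{\PT}\phi$.

Conversely, suppose that $\Delta\vDash_{H_V}\phi$. Let $H:\Fm\to\Pow B$ be a
homomorphism and let $b\in H(\delta)$ for all $\delta\in\PVA\cup\Delta$. By
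\eqref{eq:pva}, $H$ has principal variables, so Lemma~\ref{lem:team} gives a
team $X$ with the same $n$-trace as $b$ for every $n$. Each $\psi\in L$ has
finitely many variables, so Lemma~\ref{lem:locality}, with $H'=H_V$ and $n$
large enough, yields
\[
  b\in H(\psi)\quad\text{iff}\quad X\in H_V(\psi).
\]
Therefore $X\in H_V(\delta)$ for all $\delta\in\Delta$. Hence
$X\in H_V(\phi)$, and so $b\in H(\phi)$.
\end{proof}

\subsection{Extending the language}

The argument used only that the formulas belong to $L$. We have therefore also
proved the theorem for $\PT$ with unrestricted Boolean negation.

\begin{cor}
If $\Delta\cup\{\phi\}\subseteq L$, then $\Delta\vDash_{H_V}\phi$ iff
$\PVA,\Delta\vDash\phi$.
\end{cor}

Neither of the two remaining internal connectives can be added to $L$. We have
$\ilnot P_0\vDash_{H_V}\NB$, since the complement of a team satisfying $P_0$
is non-empty. We also have $\ibot\vDash_{H_V}P_0\iland\lnot P_0$, since
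$\emptyset=\emptyset\cap2^\N$. But for any $B$, the homomorphism with
$H(P_i)=B$ for all $i$ has principal variables and refutes both entailments at
the element $0$.

\section{Conclusion}\label{sec:conclusion}

Both proofs of Theorem~\ref{thm:main} begin by showing that the axioms make
the variables principal. From there the proof in \cite{ELO} has four steps:
Stone's theorem; an induction showing that an element of the larger algebra
that satisfies a formula is joined to an element of $B$ by an interval of such
elements; a second induction, using those intervals, showing that the
embedding preserves and reflects satisfaction; and a third induction passing
from sets to teams of valuations \cite[Theorem 6.8, Lemmas 6.10 and 6.11]{ELO}.

Lemma~\ref{lem:locality} is comparable to the last of these steps alone.
Because it is stated in terms of cells, it applies directly to every Boolean
algebra, and the construction of a branch in Lemma~\ref{lem:team} is all that
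is needed in place of the first three. In particular, the proof uses only
finite joins and meets in $B$, and it appeals to no choice principle,
compactness theorem, normal form or deduction system.

\begin{thebibliography}{KMSV14}

\bibitem[ABB$^+$26]{ABBBK}
M.~Aloni, A.~Baltag, J.~van Benthem, N.~Bezhanishvili and S.~B.~Knudstorp.
Teams, truthmakers, translations. arXiv:2610.15680, 2026.

\bibitem[ELO23]{ELO}
F.~Engstr\"om and O.~Lorimer-Olsson.
The propositional logic of team properties. arXiv:2303.14022, first posted
2023. Numbering refers to the version with this title.

\bibitem[GV99]{GV}
V.~Goranko and D.~Vakarelov.
Hyperboolean algebras and hyperboolean modal logic.
\emph{Journal of Applied Non-Classical Logics}, 9(2--3):345--368, 1999.

\bibitem[HLSV14]{HLSV}
L.~Hella, K.~Luosto, K.~Sano and J.~Virtema.
The expressive power of modal dependence logic.
In \emph{Advances in Modal Logic}, volume 10, 2014. arXiv:1406.6266.

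\bibitem[Hod97]{Hodges}
W.~Hodges.
Compositional semantics for a language of imperfect information.
\emph{Logic Journal of the IGPL}, 5(4):539--563, 1997.

\bibitem[KMSV14]{KMSV}
J.~Kontinen, J.-S.~M\"uller, H.~Schnoor and H.~Vollmer.
A van Benthem theorem for modal team semantics. arXiv:1410.6648, 2014.

\bibitem[Knu25]{Knudstorp}
S.~B.~Knudstorp.
Diamonds and dominoes: Impossibility results for associative modal logics.
arXiv:2506.16366, 2025.

\bibitem[LO22]{LO}
O.~Lorimer Olsson.
\emph{Monadic Semantics, Team Logics and Substitution}.
Master's thesis, University of Gothenburg, 2022.

\bibitem[V\"a\"a07]{Vaananen}
J.~V\"a\"an\"anen.
\emph{Dependence Logic: A New Approach to Independence Friendly Logic}.
Cambridge University Press, 2007.

\bibitem[YV17]{YV}
F.~Yang and J.~V\"a\"an\"anen.
Propositional team logics.
\emph{Annals of Pure and Applied Logic}, 168(7):1406--1441, 2017.

\end{thebibliography}

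\end{document}
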